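# A short proof of the Pushnitski–Sorrell eigenvalue expansion for the perturbed harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Sorrell proved that the eigenvalues of $-d^2/dx^2+x^2+q$, with $q\in C_0^\infty(\mathbb R)$, have a complete asymptotic expansion whose coefficients are determined by the heat invariants. We give a short real-variable proof. The heat invariants form a formal solution of Milne's amplitude equation, and a truncation of this solution defines a Prüfer angle. Comparing the perturbed and unperturbed angles on one fixed interval gives the expansion and its coefficients together.

## 1. Introduction

Let $q\in C_0^\infty(\mathbb R)$ be real, and let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of
$$H=-\frac{d^2}{dx^2}+x^2+q(x)\quad\text{in }L^2(\mathbb R).$$
For $q=0$ they are $2n-1$.

Write $K_v(t,x,y)$ for the heat kernel of $-d^2/dx^2+v$. The *local heat invariants* $a_0=1$, $a_1=-v$, $a_2=\frac12v^2-\frac16v''$, … are the universal polynomials in $v,v',v'',\dots$ such that, for real $v\in C_0^\infty(\mathbb R)$,
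$$K_v(t,x,x)\sim\frac1{\sqrt{4\pi t}}\sum_{j\ge0}a_j[v](x)\,t^j,\qquad t\to+0,\tag{1}$$
locally uniformly in $x$ (see, e.g., [HP]). Put
$$b_j=\frac1{\sqrt\pi\,\Gamma(\frac32-j)}\int_{\mathbb R}\bigl(a_j[x^2+q]-a_j[x^2]\bigr)\,dx .$$

**Theorem** (Pushnitski–Sorrell [PS, Theorem 1.1]). *For every integer $N\ge0$,*
$$2n-1=\lambda_n+\sum_{j=1}^N b_j\lambda_n^{1/2-j}+O(n^{-N-1/2}),\qquad n\to\infty.\tag{2}$$
*There are real numbers $c_j$ such that*
$$\lambda_n\sim 2n-1+\sum_{j\ge1}c_j(2n-1)^{-j/2},\tag{3}$$
*and this series is obtained by formally inverting $\lambda+\sum_{j\ge1}b_j\lambda^{1/2-j}$.*

### Previous work

The only proof of the full theorem that I know is the original one. It has five parts:

1. Large-parameter expansions of parabolic cylinder functions in a complex half-strip, quoted from [AS].
2. A Volterra series for the perturbed Wronskian, with a bound and a complete expansion for every term.
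3. Rouché's theorem and contour integrals, which give (3) with unidentified coefficients.
4. An expansion of the relative heat trace, using Duhamel's formula and Hilbert–Schmidt estimates.
5. A discrete Watson lemma with logarithmic terms, which converts (3) into a second heat trace expansion. Comparing the two identifies the coefficients.

For other classes of perturbations, Klein, Korotyaev and Pokrovski [KKP] obtain the first correction, and Fedosova and Nursultanov [FN] obtain an expansion with error $O(n^{-1})$. Zou [Z] obtains complete expansions for explicit piecewise quadratic potentials. None of these results contains the theorem.

### What is new

The new contribution is a direct proof of (2), which uses none of the five steps above. It needs no complex energies, traces, Volterra iteration, turning-point analysis or quoted asymptotics of special functions. The eigenvalue estimate comes from integrating one scalar identity, (13). The formula for $b_j$ comes from differentiating one equation in $\lambda$ (Lemma 2). Negative integer powers of $\lambda_n$, which [PS] excludes through the absence of logarithms in the heat trace, never arise in (2).

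The same argument gives a refinement not stated in [PS].

**Supplement.** *Suppose $\operatorname{supp}q\subset(-R,R)$ and $\|q\|_{C^{2N}}\le L$. Then the constant in (2), and the index from which (2) holds, depend only on $N,R,L$. For a given $N$, (2) holds for every real compactly supported $q\in C^{2N}$.*

The tools are classical. They are the Ermakov–Milne amplitude equation [M], the Prüfer angle [P], and the Gelfand–Dikii equation for the diagonal Green function [GD], whose link with heat invariants is well known [AvS]. Identity (11) is a formal version of a Green function identity used by Johnson and Moser [JM]. An angle built from the values (5) appears in [Z], and [PS] also fixes the eigenvalue index by continuity. The trace formulas in [PS, Theorem 1.2] are a separate result and are not treated here.

## 2. Standard facts

Besides (1), the min–max principle and Euler's formula $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$, we use two textbook facts.

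**Green functions.** Let $v\ge-M$ be smooth, with $M\ge0$. By the Feynman–Kac formula, $0<K_v\le e^{Mt}K_0$. So for $z>M$ the kernel of $(-d^2/dx^2+v+z)^{-1}$ satisfies
$$0<G_v(x,y;z)=\int_0^\infty e^{-zt}K_v(t,x,y)\,dt\le\frac{e^{-\kappa|x-y|}}{2\kappa},\qquad\kappa=\sqrt{z-M}.\tag{4}$$
Also $G_v(x,x;z)=f_+(x)f_-(x)$, where $f_\pm$ solve $f''=(v+z)f$, are square integrable at $\pm\infty$, and satisfy $f_+f_-'-f_+'f_-=1$.

**The decaying oscillator solution.** For real $\lambda$, the solutions of $-\psi''+x^2\psi=\lambda\psi$ that are square integrable at $+\infty$ are the multiples of the solution $\psi_\lambda$ with
$$\psi_\lambda(0)=\frac1{\Gamma(\frac{3-\lambda}4)},\qquad\psi_\lambda'(0)=-\frac2{\Gamma(\frac{1-\lambda}4)}.\tag{5}$$
See [AS, 19.3.5]. These values are elementary. For $\lambda<1$, $\psi_\lambda$ is a multiple of $e^{-x^2/2}\int_0^\infty t^{-(1+\lambda)/2}e^{-t^2-2xt}\,dt$, so (5) follows from Euler's integral. The remaining $\lambda$ are reached by $\psi_{\lambda+2}=\frac12(x\psi_\lambda-\psi_\lambda')$.

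## 3. The amplitude series

Let $V=x^2+q$ and $I=[-R,R]$, where $\operatorname{supp}q\subset(-R,R)$. A prime denotes $\partial_x$. A subscript $*$ marks the corresponding object for $q=0$.

Define formal series in decreasing powers of $\lambda$, with coefficients in $C^\infty(I)$, by
$$S(x,\lambda)=\sum_{j\ge0}\frac{\sqrt\pi\,a_j[V](x)}{\Gamma(\frac12-j)}\lambda^{-j},\qquad A=\sqrt S=\sum_{j\ge0}A_j(x)\lambda^{-j},\qquad W=\lambda^{-1/4}A .$$
Here $A_0=1$. Powers are defined by the binomial series, and derivatives and integrals are taken termwise. Since the $a_j$ are local, $W=W_*$ near $\pm R$.

**Lemma 1.** *Uniformly in $x\in I$,*
$$2\sqrt z\,G_V(x,x;z)\sim S(x,-z),\qquad z\to+\infty.\tag{6}$$
*As formal series,*
$$A''+(\lambda-V)A=\lambda A^{-3},\qquad\text{equivalently}\qquad W''+(\lambda-V)W=W^{-3}.\tag{7}$$

*Proof.* Let $v=\chi V$, where $\chi\in C_0^\infty(\mathbb R)$, $0\le\chi\le1$, and $\chi=1$ on $[-R-1,R+1]$. Both $v$ and $V$ are at least $-M$, where $M=\|q\|_\infty$. By the resolvent identity and (4), for $x\in I$,
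$$|G_V(x,x;z)-G_v(x,x;z)|\le\frac1{4\kappa^2}\int_{|y|>R+1}y^2e^{-2\kappa|x-y|}\,dy=O(e^{-\kappa}).$$
So it suffices to prove (6) for $G_v$. On $I$, the remainder in (1) after the terms $j\le N$ is $O(t^{N+1/2}e^{Mt})$ for all $t>0$. We may therefore integrate (1) against $e^{-zt}$ term by term:
$$2\sqrt z\,G_v(x,x;z)\sim\sum_{j\ge0}\frac{\Gamma(j+\frac12)}{\sqrt\pi}\,a_j[V](x)\,z^{-j}.$$
This is (6), because $\Gamma(\frac12+j)\Gamma(\frac12-j)=(-1)^j\pi$.

Next, $g=G_V(x,x;z)=f_+f_-$ satisfies
$$g''=2(V+z)g+2f_+'f_-',\qquad (g')^2=1+4gf_+'f_-'.$$
Hence $B=(2\sqrt z\,g)^{1/2}$ satisfies
$$\frac{B''}B=\frac{2gg''-(g')^2}{4g^2}=V+z-\frac z{B^4}.$$
For $\varphi\in C_0^\infty(-R,R)$ this gives
$$\int\bigl(B\varphi''-(z+V)B\varphi+zB^{-3}\varphi\bigr)\,dx=0 .$$
By (6), $B\sim A(x,-z)$ uniformly on $I$. Insert this expansion and compare coefficients. Since $\varphi$ is arbitrary, we obtain (7) with $\lambda=-z$. ∎

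Write (7) as $A-A^{-3}=\lambda^{-1}(VA-A'')$. For $j\ge1$, its coefficient of $\lambda^{-j}$ reads
$$4A_j=VA_{j-1}-A_{j-1}''+P_j,$$
where $P_j$ is a linear combination of products of $A_1,\dots,A_{j-1}$ whose indices sum to $j$. Give $V^{(k)}$ weight $k+2$. By induction, $A_j$ is a universal polynomial in $V,V',\dots$, homogeneous of weight $2j$. In particular,
$$A_j,\ A_j',\ A_j''\quad(j\le N)\quad\text{are polynomials in }V,V',\dots,V^{(2N)}.\tag{8}$$
For $V=x^2$ and $x=0$, the only nonzero variable is $V''$, which has weight 4. Therefore
$$\text{if }q=0:\qquad A_j'(0)=0\ \text{ for all }j,\qquad A_j(0)=0\ \text{ for odd }j.\tag{9}$$

**Lemma 2.** *As formal series,*
$$\frac2\pi\int_I\bigl(W^{-2}-W_*^{-2}\bigr)\,dx=\sum_{j\ge1}b_j\lambda^{1/2-j}.\tag{10}$$

*Proof.* By (7), $W^{-4}=\lambda-V+W''/W$. Differentiate in $\lambda$ and multiply by $W^2$:
$$2\,\partial_\lambda(W^{-2})=W^2+\bigl(W\,\partial_\lambda W'-W'\,\partial_\lambda W\bigr)'.\tag{11}$$
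Subtract the same identity for $W_*$ and integrate over $I$. The boundary terms cancel. So the $\lambda$-derivative of the left side of (10) is
$$\frac1\pi\int_I(W^2-W_*^2)\,dx=\frac1{\pi\sqrt\lambda}\int_I(S-S_*)\,dx=\sum_{j\ge1}(\tfrac12-j)\,b_j\lambda^{-1/2-j},$$
where we used $\Gamma(\frac32-j)=(\frac12-j)\Gamma(\frac12-j)$. This is also the derivative of the right side of (10). All exponents on both sides of (10) lie in $\frac12+\mathbb Z$, so there is no constant of integration. ∎

## 4. Proof of the theorem

Fix $N\ge0$. From now on $\lambda$ is a large positive number, and
$$\varepsilon=\lambda^{-N-1/2},\qquad w=\lambda^{-1/4}\sum_{j=0}^NA_j\lambda^{-j},\qquad F_N(\lambda)=\lambda+\sum_{j=1}^Nb_j\lambda^{1/2-j}.$$
Then $w>0$ on $I$, and $w=w_*$ near $\pm R$. Put $r=w''+(\lambda-V)w-w^{-3}$. By (7), the Taylor coefficients of $\lambda^{-3/4}r$ in the variable $1/\lambda$ vanish through order $N$. Likewise, $w^{-2}$ and $W^{-2}$ agree through the power $\lambda^{1/2-N}$. With Lemma 2, this gives
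$$wr=O(\varepsilon)\ \text{ on }I,\qquad \lambda+\frac2\pi\int_I(w^{-2}-w_*^{-2})\,dx=F_N(\lambda)+O(\varepsilon).\tag{12}$$
By (8), these constants and the meaning of "large" depend only on $N$, $R$ and a bound $L$ for $\|q\|_{C^{2N}}$. The same is then true throughout Steps 1–4.

**Step 1: the angle.** Let $u\not\equiv0$ be a real solution of $u''=(V-\lambda)u$. Put
$$X=wu'-w'u,\qquad Y=u/w .$$
These functions have no common zero on $I$, so $X+iY$ has a smooth argument $\theta$, which we call the *angle* of $u$. Modulo $\pi$, it is unchanged when $u$ is multiplied by a nonzero real number. Differentiation gives $Y'=w^{-2}X$ and $X'=-(w^{-2}+wr)Y$. Hence
$$\theta'=\frac{XY'-YX'}{X^2+Y^2}=w^{-2}+wr\sin^2\theta=w^{-2}+O(\varepsilon).\tag{13}$$

**Step 2: the unperturbed angles.** Let $\theta_\pm$ be the angles of $\psi_\lambda(\pm x)$, formed with $w_*$. Let $\alpha=\pi(\lambda+1)/4$. By (5) and Euler's formula, $(\psi_\lambda'(0),\psi_\lambda(0))$ is a positive multiple of $(-\cos\alpha,\ \rho\sin\alpha)$, where
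$$\rho=\frac{\Gamma(\frac{1+\lambda}4)}{2\,\Gamma(\frac{3+\lambda}4)}=-\frac{\psi_{-\lambda}(0)}{\psi_{-\lambda}'(0)}=2\,G_{x^2}(0,0;\lambda).$$
The last equality holds because, for the potential $x^2$ and $z=\lambda$, the solutions $f_\pm(x)$ are multiples of $\psi_{-\lambda}(\pm x)$.

By (6) and (9), $\sqrt\lambda\,\rho\sim S_*(0,-\lambda)=S_*(0,\lambda)$. Thus $\rho/w_*(0)^2=1+O(\varepsilon)$. Also $w_*'(0)=0$, by (9). So for $\psi_\lambda(\pm x)$, the value of $X+iY$ at $0$ is a positive multiple of
$$\mp\cos\alpha+i\,\frac{\rho}{w_*(0)^2}\sin\alpha=\mp e^{\mp i\alpha}+O(\varepsilon).$$
Hence $\theta_\pm(0)\equiv\mp\alpha+O(\varepsilon)\pmod\pi$. Now integrate (13), with $q=0$, over $[0,R]$ for $\theta_+$ and over $[-R,0]$ for $\theta_-$:
$$\theta_+(R)-\theta_-(-R)\equiv\int_Iw_*^{-2}\,dx-2\alpha+O(\varepsilon)\pmod\pi.\tag{14}$$

**Step 3: matching.** Suppose $\lambda$ is an eigenvalue of $H$, and let $\theta$ be the angle of a real eigenfunction $u$. To the right of $\operatorname{supp}q$, $u$ is a nonzero multiple of $\psi_\lambda(x)$. To the left, it is a nonzero multiple of $\psi_\lambda(-x)$. Since $w=w_*$ near $\pm R$, we have $\theta(\pm R)\equiv\theta_\pm(\pm R)\pmod\pi$.

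By (13), $\theta(R)-\theta(-R)=\int_Iw^{-2}\,dx+O(\varepsilon)$. Comparing with (14) gives
$$\frac\pi2(\lambda+1)+\int_I(w^{-2}-w_*^{-2})\,dx\equiv O(\varepsilon)\pmod\pi .$$
Multiply by $2/\pi$ and use (12). We find that every large eigenvalue satisfies
$$\operatorname{dist}\bigl(F_N(\lambda),\,2\mathbb Z-1\bigr)=O(\lambda^{-N-1/2}).\tag{15}$$

**Step 4: the index.** For $0\le s\le1$, let $\lambda_n(s)$ be the $n$th eigenvalue for the potential $x^2+sq$. Then $\lambda_n(0)=2n-1$, and min–max gives
$$|\lambda_n(s)-\lambda_n(s')|\le|s-s'|\,\|q\|_\infty .$$
Apply (15) with $N=0$ to $sq$; the constants are uniform in $s$. For large $n$ and every $s$, it shows that $\lambda_n(s)$ is within $\frac12$ of an odd integer. By continuity in $s$, that integer is $2n-1$. In particular $|\lambda_n-(2n-1)|\le\frac12$.

For general $N$ we have $F_N(\lambda_n)-\lambda_n=O(n^{-1/2})$. So for large $n$, the odd integer nearest to $F_N(\lambda_n)$ is $2n-1$, and (15) becomes (2).

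**Step 5: inversion.** Substitute $\lambda=\mu+\sum_{k\ge1}c_k\mu^{-k/2}$ into $\lambda+\sum_{j\ge1}b_j\lambda^{1/2-j}$. The result is $\mu$ plus a series in the powers $\mu^{-k/2}$, $k\ge1$. Its $k$th coefficient is $c_k$ plus a real polynomial in $c_1,\dots,c_{k-1}$ and the $b_j$. So there are unique real $c_k$ for which the result equals $\mu$. This is the formal inverse.

Its truncation $\Lambda_N(\mu)=\mu+\sum_{k=1}^{2N}c_k\mu^{-k/2}$ satisfies $F_N(\Lambda_N(\mu))=\mu+O(\mu^{-N-1/2})$. By (2),
$$F_N(\lambda_n)-F_N\bigl(\Lambda_N(2n-1)\bigr)=O(n^{-N-1/2}).$$
Since $dF_N/d\lambda\to1$ as $\lambda\to\infty$, the mean value theorem gives
$$\lambda_n=\Lambda_N(2n-1)+O(n^{-N-1/2}).$$
As $N$ is arbitrary, this proves (3) with the stated coefficients. ∎

**Proof of the Supplement.** The dependence of the constants was recorded after (12). If $q$ is only $C^{2N}$, mollify it. The mollifications converge to $q$ in $C^{2N}$, obey the same bound $L$, and are eventually supported in $(-R,R)$. Each $\lambda_n$ converges by min–max, and $b_1,\dots,b_N$ converge by (8) and $S=A^2$. So the uniform estimate (2) passes to the limit. ∎
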